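\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[matrix,arrow]{xy}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}

\def\k {\Bbbk}
\def\C {\mathbb{C}}
\def\Q {\mathbb{Q}}
\def\Z {\mathbb{Z}}
\def\P {\mathbb{P}}
\def\OO {\mathcal{O}}
\def\Aut {\mathrm{Aut}}
\def\Bir {\mathrm{Bir}}
\def\Br {\mathrm{Br}}
\def\Cl {\mathrm{Cl}}
\def\Pic {\mathrm{Pic}}
\def\rk {\mathrm{rk}}
\def\le {\leqslant}
\def\ge {\geqslant}

\title[Sarkisov links of Severi--Brauer varieties]{Sarkisov links of
Severi--Brauer varieties of prime degree preserve volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{The ground field $\k$ has characteristic zero. Varieties are
geometrically integral. Maps, divisors and linear equivalences are
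defined over $\k$, and a bar denotes extension of scalars to an
algebraic closure.}

\begin{document}

\begin{abstract}
We show that all Sarkisov links between the models of a non-trivial
Severi--Brauer variety of odd prime degree are volume preserving, and
that every connected algebraic group of its birational selfmaps lies
in a maximal one.
\end{abstract}

\maketitle

A non-trivial Severi--Brauer surface has very few birational models.
Indeed, the only Mori fibre spaces birational to it are the surface
itself and the surface of the opposite algebra. Moreover, a Sarkisov
link between them blows up a closed point of degree $3$ or $6$, and is
given by forms of degree $2$ or $5$, respectively (see \cite{Isk96},
\cite{BSY}). This description underlies the study of birational
selfmaps of these surfaces in \cite{Shr20}, \cite{BSY} and
\cite{Son26}.

Much less is known in higher dimensions. Let $p$ be an odd prime, let
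$A$ be a central division algebra of degree $p$ over $\k$, and let $S$
be its Severi--Brauer variety, so that $\bar{S}\cong\P^{p-1}$. For $r$
prime to $p$, denote by $S_r$ the Severi--Brauer variety of dimension
$p-1$ whose class is $r[A]$. Amitsur proved in \cite{Am55} that every
Severi--Brauer variety birational to $S$ is one of the $S_r$, and
conjectured that all of them are birational to $S$. This holds if $A$
is cyclic \cite{Am55}, and it holds for $r=-1$ and $r=\pm 2$ (see
\cite{Tr91}). The analogous conjecture for algebras whose index is not
a prime power was settled in \cite{Ko25}. These results come from
explicit constructions, and they do not tell us what an
\emph{arbitrary} birational map of $S$ looks like.

\begin{question}
\label{question:links} What are the Mori fibre spaces birational to
$S$ when $p\ge 5$, and what are the Sarkisov links between them?
\end{question}

One cannot argue as for surfaces, since divisorial contractions are
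not classified in dimensions $4$ and higher. Nevertheless, the models
and the links satisfy restrictions that are the same for every~$p$. We
begin with the models.

\begin{theorem}
\label{theorem:models} Let $X\to Z$ be a Mori fibre space such that
$X$ is birational to $S$. Then
\begin{itemize}
\item the base $Z$ is a point, and $\Cl(X)$ is freely generated by $K_X$,
\item the linear system $|-K_X|$ is not empty,
\item the pair $(X,D)$ is log canonical for every effective
$\Q$-divisor $D\sim_{\Q}-K_X$,
\item if $X$ is smooth, then $X\cong S_r$ for some $r$.
\end{itemize}
\end{theorem}

Hence a Sarkisov link (see \cite{HM13}) between two such models $X$
and $X'$ is a diagram
\begin{equation}
\label{equation:link}
\vcenter{\xymatrix{
Y\ar[d]_{\pi}\ar@{-->}[rr]&&Y'\ar[d]^{\pi'}\\
X\ar@{-->}[rr]^{\psi}&&X'}}
\end{equation}
where $\pi$ and $\pi'$ contract prime divisors $E$ and $E'$, the top
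map is an isomorphism in codimension one, and $\psi$ is not an
isomorphism. The divisors $E$ and $E'$ may be geometrically reducible.
We identify divisors on $Y$ and on $Y'$, and define positive rational
numbers $a$ and $a'$ by
$$
K_Y=\pi^*K_X+aE,\qquad K_{Y'}=\pi'^*K_{X'}+a'E'.
$$

\begin{definition}[{cf. \cite{CK16}}]
\label{definition:volume} The link \eqref{equation:link} is
\emph{volume preserving} if there are $D\in|-K_X|$ and
$D'\in|-K_{X'}|$ such that the pairs $(X,D)$ and $(X',D')$ are log
canonical, and every divisorial valuation has the same discrepancy for
both pairs.
\end{definition}

Corti and Kaloghiros showed in \cite{CK16} that a volume preserving
map between Mori fibred Calabi--Yau pairs is a composition of such
links. Our main result says that the models of $S$ admit no other
links at all, and it determines the numerical shape of every link.

\begin{theorem}
\label{theorem:main} Every link \eqref{equation:link} is volume
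preserving. Moreover, there is a positive integer $k$ such that
\begin{equation}
\label{equation:sum} E+E'\sim -kK_Y.
\end{equation}
If $X=S$ and $X'=S_r$, then $a$ and $a'$ are integers, the maps $\psi$
and $\psi^{-1}$ are given by forms of degrees $1+ka'$ and $1+ka$,
respectively, and
\begin{equation}
\label{equation:congruences}
a+a'+kaa'\equiv 0,\qquad r\equiv 1+ka',\qquad ra\equiv -a'\pmod p.
\end{equation}
\end{theorem}

For $p=3$ one has $a=a'=1$, and the two links mentioned at the
beginning correspond to $k=1$ and $k=4$. For $p=5$, a form of the
classical quadro-cubic transformation centred in an elliptic quintic
has $(a,a',k)=(2,1,1)$. In general, if $\pi$ and $\pi'$ are
generically ordinary blow ups of subvarieties of codimensions $c$ and
$c'$ in $S$ and $S_r$, then $r\equiv-(c'-1)/(c-1)$ modulo $p$. Thus,
centres of codimensions $2$ and $3$ can only give $r\equiv-1$, $-2$ or
$-1/2$, which are cases of Amitsur's conjecture already covered by
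\cite{Tr91}.

Theorem~\ref{theorem:main} has an equivariant counterpart. It concerns
the problem, raised in \cite{CMS26}, of finding the finite groups $G$
for which a complex projective space is $G$-birationally rigid.

\begin{corollary}
\label{corollary:Heisenberg} Let $G\subset\mathrm{PGL}_p(\C)$ be a
finite subgroup that contains the image of the Heisenberg group of
order $p^3$. Consider a $G$-Sarkisov link \eqref{equation:link} from
$X=\P^{p-1}$ to a Fano variety $X'$ with $\rk\,\Cl(X')^G=1$. Then
\eqref{equation:sum} holds, and there is a hypersurface of degree $p$
in $\P^{p-1}$ whose multiplicity along every component of $E$ is at
least $a$.
\end{corollary}

Another classical problem, which goes back to Enriques, is to describe
connected algebraic groups of birational selfmaps. Every such group
acting on $\P^2_{\C}$ or $\P^3_{\C}$ lies in a maximal one (see
\cite{BFT}), and this fails for $\P^n_{\C}$ with $n\ge 5$ by
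\cite{FFZ}. For twisted forms, this leads to

\begin{question}
\label{question:maximal} Does every connected algebraic subgroup of
$\Bir(S)$ lie in a maximal one?
\end{question}

The answer is positive for every $p$, because of

\begin{theorem}
\label{theorem:groups} Let $G$ be a non-trivial connected algebraic
subgroup of $\Bir(S)$. Then either $G$ is an anisotropic torus of
dimension $p-1$, or there is a birational map $S\dashrightarrow S_r$
that conjugates $G$ onto $\Aut(S_r)$.
\end{theorem}

Let us say what we do not prove. Theorems~\ref{theorem:models}
and~\ref{theorem:main} answer Question~\ref{question:links} only in
part: we list neither the singular models nor the centres of the
links, and we do not know which triples $(a,a',k)$ occur. We do not
settle Amitsur's conjecture, and we do not decide whether $\P^{p-1}$
is $G$-birationally rigid for the groups in
Corollary~\ref{corollary:Heisenberg}. We also do not know whether a
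torus in Theorem~\ref{theorem:groups} can be maximal.

Where do the anticanonical divisors come from? They are supplied by a
non-vanishing theorem that holds on all birational models, with no
assumption on singularities. We call a Weil divisor \emph{big} if one
of its positive multiples defines a birational map.

\begin{theorem}
\label{theorem:non-vanishing} Let $V$ be the Severi--Brauer variety of
a central simple algebra of degree $n\ge 2$ and exponent $e$. The
following are equivalent:
\begin{itemize}
\item[(1)] $n$ is a prime power and $e=n$,
\item[(2)] $|K_Y+B|\ne\varnothing$ for every normal projective variety
$Y$ birational to $V$ and every big Weil divisor $B$ on $Y$,
\item[(3)] the pair $(V,D)$ is log canonical for every effective
$\Q$-divisor $D\sim_{\Q}-K_V$.
\end{itemize}
\end{theorem}

The proof rests on a congruence for Euler characteristics
(Lemma~\ref{lemma:Euler}). In prime degree this congruence is known:
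it amounts to Levine's computation of the Esnault--Levine--Wittenberg
indices of $S$, which is recorded in \cite{Ko13} (see also
\cite{ELW15}). We prove it by taking finite differences of a Hilbert
polynomial whose values have a forced divisibility. Cheltsov and
Shramov used this device, together with Nadel vanishing, to estimate
equivariant log canonical thresholds of projective spaces in
\cite{ChSh11} and \cite{ChSh14}. For prime $n$, condition~(3) is the
arithmetic analogue of their result for the Heisenberg group. Here we
apply the congruence to adjoint line bundles on all smooth models,
where it produces sections. Theorems~\ref{theorem:models}
and~\ref{theorem:main} then follow from suitable choices of the
divisor $B$, once fibrations are excluded by
Lemma~\ref{lemma:fibrations}.

\smallskip

We now turn to the proofs, starting with
Theorem~\ref{theorem:non-vanishing}. Let $V$, $n$ and $e$ be as in
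that theorem, and let $R$ be the corresponding algebra.

\begin{lemma}
\label{lemma:Euler} Suppose that $e=n$ is a power of a prime $\ell$.
Let $\sigma\colon W\to V$ be a birational morphism from a smooth
projective variety. Then $\chi(\xi)\equiv\rk(\xi)\pmod\ell$ for every
$\xi\in K_0(W)$.
\end{lemma}

\begin{proof}
There is a vector bundle $J$ on $V$ such that
$\bar{J}\cong\OO(1)^{\oplus n}$ and $\mathrm{End}(J)$ is $R$ or its
opposite (see \cite[\S8]{Qu73}). Let $F$ be a coherent sheaf on $V$,
and let $1\le m\le n-1$. The space $H^i(V,F\otimes J^{\otimes m})$ has
dimension $n^mh^i(\bar{F}(m))$, and it is a module over the central
simple algebra $\mathrm{End}(J)^{\otimes m}$ of degree $n^m$. The
dimension of a module over a central simple algebra is divisible by
the product of the degree and the index. Our algebra is not split,
because $m<e$, so its index is divisible by $\ell$. Therefore
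\begin{equation}
\label{equation:divisibility}
\chi\big(\bar{F}(m)\big)\equiv 0\pmod\ell\qquad\text{for }1\le m\le n-1.
\end{equation}

Put $\eta=\sigma_*\xi-\rk(\xi)[\OO_V]\in K_0(V)$ and
$P(m)=\chi(\bar{\eta}(m))$. Since $\eta$ has rank zero, the polynomial
$P$ has degree at most $n-2$. Hence
$$
\sum_{m=0}^{n-1}(-1)^m\binom{n-1}{m}P(m)=0.
$$
By \eqref{equation:divisibility}, the terms with $m\ge 1$ are
divisible by $\ell$. Then so is $P(0)=\chi(\xi)-\rk(\xi)$.
\end{proof}

\begin{lemma}
\label{lemma:1-2} Condition (1) implies condition (2).
\end{lemma}

\begin{proof}
Choose a smooth projective variety $U$ with birational morphisms to
$Y$ and to $V$. There are $m>0$ and finitely many rational functions
in $H^0(Y,\OO_Y(mB))$ that define a birational map. Let $B_U$ be the
sum of the proper transform of $B$ and a large multiple of the
exceptional divisor of $U\to Y$. Then these functions lie in
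$H^0(U,\OO_U(mB_U))$, so that $B_U$ is big. By Kodaira's lemma, one
has $B_U\sim_{\Q}M+\Delta$, where $M$ is an ample $\Q$-divisor and
$\Delta$ is an effective $\Q$-divisor.

Let $g\colon W\to U$ be a log resolution of $(U,\Delta)$. Put
$$
L=K_W+g^*B_U-\lfloor g^*\Delta\rfloor\sim_{\Q}K_W+g^*M+\{g^*\Delta\}.
$$
The divisor $g^*M$ is nef and big, and $\{g^*\Delta\}$ has simple
normal crossing support. The Kawamata--Viehweg vanishing theorem (see
\cite[\S9.1]{La04}) and Lemma~\ref{lemma:Euler} give
$$
h^0\big(\OO_W(L)\big)=\chi\big(\OO_W(L)\big)\equiv 1\pmod\ell,
$$
where $\ell$ is the prime that divides $n$. So $|L|$ is not empty, and
neither is $|K_W+g^*B_U|$. Pushing a member of the latter system
forward to $Y$, we get a member of $|K_Y+B|$.
\end{proof}

\begin{lemma}
\label{lemma:lc} Suppose that (2) holds. Let $X$ be a normal
projective variety birational to $V$ such that $-K_X$ is $\Q$-Cartier
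and ample. Then $(X,D)$ is log canonical for every effective
$\Q$-divisor $D\sim_{\Q}-K_X$. In particular, condition (3) holds.
\end{lemma}

\begin{proof}
Let $f\colon W\to X$ be a log resolution of $(X,D)$, and let $\lambda$
be a rational number with $0<\lambda<1$. Write
$K_W+\Delta=f^*(K_X+\lambda D)$, where $f_*\Delta=\lambda D$. The
integral divisor
$$
B=-K_W-\lfloor\Delta\rfloor\sim_{\Q}\{\Delta\}+(1-\lambda)f^*(-K_X)
$$
is big. By (2), there is a non-zero rational function $\varphi$ with
$\mathrm{div}_W(\varphi)\ge\lfloor\Delta\rfloor$. Then
$\mathrm{div}_X(\varphi)\ge\lfloor\lambda D\rfloor\ge 0$, so that
$\varphi$ is constant and $\lfloor\Delta\rfloor\le 0$. Thus
$(X,\lambda D)$ is Kawamata log terminal for all such $\lambda$, and
$(X,D)$ is log canonical.
\end{proof}

\begin{lemma}
\label{lemma:3-1} Condition (3) implies condition (1).
\end{lemma}

\begin{proof}
The line bundle $\OO(e)$ is defined over $\k$, so $V$ contains a
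hypersurface $F$ of degree $e$. Applying (3) to $\frac{n}{e}F$, we get
$e=n$.

Suppose that $n$ is not a prime power. Then $R\cong R_1\otimes R_2$,
where the factors have coprime degrees $u$ and $v$ with $1<u<v$. This
identifies $\bar{V}$ with the projective space of $u\times v$
matrices, and the locus $\Sigma$ of matrices of rank less than $u$ is
defined over $\k$. Its codimension is $c=v-u+1$. Forms of degree $un$
that have multiplicity at least $n$ along $\Sigma$ make up a vector
space defined over $\k$. This space is not zero, because over the
algebraic closure it contains the $n$-th power of a maximal minor. Let
$F$ be the divisor of one of its non-zero elements. Then
$D=\frac{1}{u}F\sim_{\Q}-K_V$, and the multiplicity of $D$ along
$\Sigma$ is at least $v>c$. Hence $(V,D)$ is not log canonical.
\end{proof}

Theorem~\ref{theorem:non-vanishing} is proved. From now on we work
with the variety $S$, which satisfies (1) with $n=p$. The next
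argument, with the denominators of Todd polynomials, is of the kind
used in \cite{ELW15} and~\cite{Ko13}.

\begin{lemma}
\label{lemma:fibrations} There is no dominant rational map
$S\dashrightarrow Z$ such that $0<\dim(Z)<p-1$ and the geometric
generic fibre is irreducible and rationally connected.
\end{lemma}

\begin{proof}
Suppose that such a map exists. We may assume that $Z$ is smooth and
projective, and we may resolve the map by a birational morphism
$W\to S$ and a morphism $f\colon W\to Z$, where $W$ is smooth and
projective. Since $\bar{Z}$ is unirational, one has $\chi(\OO_Z)=1$.
The denominator of the Todd polynomial of degree $m$ involves only
primes that do not exceed $m+1$ (see \cite[Lemma~1.7.3]{Hi66}). As
$\dim(Z)\le p-2$, the Riemann--Roch theorem shows that some Chern
number of $Z$ is prime to $p$. Chern numbers are degrees of zero-cycles
over $\k$, so there is a closed point $z\in Z$ whose degree is prime
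to $p$.

The class $\xi=f^*[\OO_z]\in K_0(W)$ has rank zero, because
$\dim(Z)>0$. The rank of $f_*[\OO_W]\in K_0(Z)$ is the Euler
characteristic of the structure sheaf of the generic fibre, which
equals $1$. By the projection formula,
$$
\chi(\xi)=\chi\big([\OO_z]\cdot f_*[\OO_W]\big)=\deg(z).
$$
This contradicts Lemma~\ref{lemma:Euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:models}]
The geometric generic fibre of $X\to Z$ is a Fano variety with
terminal singularities, so it is rationally connected by \cite{Zh06}.
Thus $Z$ is a point by Lemma~\ref{lemma:fibrations}, and $\Cl(X)$ is a
finitely generated group of rank one.

We apply Theorem~\ref{theorem:non-vanishing}(2) three times. If $T$ is
a torsion class in $\Cl(X)$, then $B=-K_X+T$ is big. Hence $T$ is the
class of an effective divisor, which forces $T=0$. So $\Cl(X)$ is
freely generated by an ample class $L$, and $-K_X\sim mL$ for some
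$m\ge 1$. Taking $B=L$, we see that $(1-m)L$ is effective, that is,
$m=1$. Taking $B=-2K_X$, we see that $|-K_X|\ne\varnothing$. The third
assertion is a case of Lemma~\ref{lemma:lc}.

Suppose that $X$ is smooth, and let $\Gamma$ be the absolute Galois
group of $\k$. There is an exact sequence
$$
0\to\Pic(X)\to\Pic(\bar{X})^{\Gamma}\to\Br(\k)\to\Br\big(\k(X)\big).
$$
The class $[A]$ has order $p$ and is split by $\k(X)=\k(S)$. So the
index of $\Pic(X)$ in $\Pic(\bar{X})^{\Gamma}$ is divisible by $p$.
The latter group has rank one, and it has no torsion because $\bar{X}$
is a smooth Fano variety. Hence $-K_{\bar{X}}$ is divisible by
$p=\dim(X)+1$, and $\bar{X}\cong\P^{p-1}$ by the Kobayashi--Ochiai
theorem \cite{KO73}. Then $X\cong S_r$ for some $r$ by \cite{Am55}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
One has $E\ne E'$. Otherwise $\psi$ would be an isomorphism in
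codimension one between Fano varieties, and hence an isomorphism.

The exact sequence $0\to\Z E\to\Cl(Y)\to\Cl(X)\to 0$ and
Theorem~\ref{theorem:models} show that $K_Y$ and $E$ form a basis of
$\Cl(Y)$. For the same reason, $K_Y$ and $E'$ form a basis. Therefore
$$
E'\sim-kK_Y+\epsilon E
$$
for some $k\in\Z$ and $\epsilon=\pm 1$. Pushing this forward to $X$,
we get $\pi_*E'\sim-kK_X$, so that $k>0$. Pushing it forward to $X'$,
we get $0\sim-kK_{X'}+\epsilon\pi'_*E$, so that $\epsilon=-1$. This
proves \eqref{equation:sum}.

The divisor $\pi_*E'$ is ample, and its pull back to $Y$ is supported
on $E\cup E'$. So $E+E'$ is big, and $-K_Y$ is big by
\eqref{equation:sum}. Applying Theorem~\ref{theorem:non-vanishing}(2)
to $B=-2K_Y$, we find a divisor $D_Y\in|-K_Y|$. Let $\omega$ be a
rational differential form of top degree whose divisor on $Y$ is
$-D_Y$. Put $D=\pi_*D_Y$ and $D'=\pi'_*D_Y$. Then the divisors of
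$\omega$ on $X$ and on $X'$ are $-D$ and $-D'$. Hence the discrepancy
of a divisorial valuation for either of the pairs $(X,D)$ and
$(X',D')$ is the order of $\omega$ along this valuation. Both pairs
are log canonical by Theorem~\ref{theorem:models}, so the link is
volume preserving.

Now suppose that $X=S$ and $X'=S_r$. Then $a$ and $a'$ are integers,
since $X$ and $X'$ are smooth. Let $H$ and $H'$ be the classes in
$\Cl(\bar{Y})$ of the pull backs of hyperplanes in $\bar{X}$ and
$\bar{X}'$. Then $-K_Y\sim pH-aE\sim pH'-a'E'$. Using
\eqref{equation:sum}, we obtain
$$
pH'\sim-K_Y+a'\big(-kK_Y-E\big)\sim(1+ka')\,pH-(a+a'+kaa')E.
$$
The group $\Cl(\bar{Y})$ is freely generated by $H$ and the components
of the reduced divisor $\bar{E}$. Hence $p$ divides $a+a'+kaa'$, and
$\psi$ is given by forms of degree $d=1+ka'$. By symmetry, $\psi^{-1}$
is given by forms of degree $1+ka$. Away from a subset of codimension
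at least two in $\bar{X}$, one has $\psi^*\OO(1)\cong\OO(d)$.
Comparing the obstructions to descending these line bundles to $\k$,
we get $r[A]=d[A]$. Thus $r\equiv 1+ka'$ and
$ra\equiv a+kaa'\equiv-a'$ modulo $p$, which gives
\eqref{equation:congruences}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:Heisenberg}]
Let $U$ be a faithful linear representation of $G$, and put
$\k=\C(U)^G$. Twist the link by the $G$-torsor
$\mathrm{Spec}\,\C(U)\to\mathrm{Spec}\,\k$. A $\k$-point of the twist
of $\P^{p-1}$ is a $G$-equivariant rational map
$U\dashrightarrow\P^{p-1}$. By \cite[Proposition~A.2]{RY00}, such a
map would give a fixed point in $\P^{p-1}$ for every abelian subgroup
of $G$. But the image of the Heisenberg group is abelian and has no
fixed points. So the twist of $\P^{p-1}$ is a non-trivial
Severi--Brauer variety.

Twisting turns $G$-irreducible divisors into prime divisors, and it
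turns $X'$ into a Fano variety whose class group has rank one. Thus we
get a link \eqref{equation:link} over $\k$. The proof of
Theorem~\ref{theorem:main} gives \eqref{equation:sum} and
$|-K_Y|\ne\varnothing$ for the twisted link. The two links become
isomorphic over $\bar{\k}$, so both assertions hold for the original
one. The image in $\P^{p-1}$ of a member of $|-K_Y|$ is the required
hypersurface.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:groups}]
By Weil's regularization theorem, the group $G$ acts regularly and
faithfully on a variety $U$ birational to $S$ (see
\cite[Theorem~1]{Ro56}). It is linear by \cite{Ma63}, because the
Albanese variety of $\bar{S}$ is trivial.

Let $\k'$ be a finite extension of $\k$ of degree prime to $p$. Then
$A\otimes\k'$ is a division algebra, so Lemma~\ref{lemma:fibrations}
holds over $\k'$. Let $F\subset G_{\k'}$ be a non-trivial connected
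subgroup defined over $\k'$. The general fibres of the rational
quotient of $U_{\k'}$ by $F$ are $F$-orbits (see
\cite[Theorem~2]{Ro56}). They have positive dimension and are
geometrically unirational. By Lemma~\ref{lemma:fibrations}, the
quotient is a point. So $F$ has a dense orbit, and
\begin{equation}
\label{equation:dimension} \dim(F)\ge p-1\ge 2.
\end{equation}

In particular, $G$ contains neither $\mathbb{G}_a$ nor $\mathbb{G}_m$.
Thus $G$ is reductive and anisotropic. A torus that acts faithfully
with a dense orbit has the dimension of that orbit, so every
non-trivial $\k$-torus in $G$ has dimension $p-1$. If $G$ is a torus,
we are done. Otherwise its derived subgroup contains a non-trivial
$\k$-torus, and it follows that $G$ is semisimple of rank $p-1$.

Let $T\subset G$ be a maximal $\k$-torus, and let $\Phi$ be the root
system. The Galois group of the splitting field of $T$ embeds into
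$\Aut(\Phi)$. Over this field $G$ contains $\mathbb{G}_m$, so its
degree is divisible by $p$ by \eqref{equation:dimension}. Hence $\Phi$
has an automorphism of order $p$. It acts irreducibly on the
$(p-1)$-dimensional rational span of $\Phi$, and it preserves every
irreducible component of $\Phi$, since there are fewer than $p$ of
them. So $\Phi$ is irreducible. The orders of the automorphism groups
of irreducible root systems leave two cases: either $\Phi$ has type
$\mathrm{A}_{p-1}$, or $p=3$ and $\Phi$ has type $\mathrm{G}_2$.

The stabilizer of a geometric point of the dense orbit has codimension
$p-1$ in $\bar{G}$. Proper subgroups of a group of type $\mathrm{G}_2$
have codimension at least $5$, which excludes the second case. In type
$\mathrm{A}_{p-1}$, the only subgroups of codimension $p-1$ are the
stabilizers of points and of hyperplanes in $\P^{p-1}$. Hence the
dense orbit, which is an open subset of $U$ defined over $\k$, is a
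Severi--Brauer variety birational to $S$. By \cite{Am55}, it is
isomorphic to some $S_r$. The group $G$ embeds into the connected
group $\Aut(S_r)$, and both have dimension $p^2-1$, so they coincide.
\end{proof}

Finally, Theorem~\ref{theorem:groups} bounds the dimensions of
connected algebraic subgroups of $\Bir(S)$ by $p^2-1$. Every
increasing chain of such subgroups therefore stabilizes, which answers
Question~\ref{question:maximal}.

\end{document}
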